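\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\cG{\mathcal G}
\def\GG{{\mathfrak G}}
\def\bA{\mathbf A}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\tr}{tr}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{\sc Degree and Order of Integral Circulant and Polycirculant Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saxena, Severini and Shparlinski showed that a connected integral
circulant graph of degree $k$ has at most
$\exp(O(\sqrt{k\log\log k}\,\log k))$ vertices. We find the maximum
exactly, for every $k\ge2$; its logarithm is
$\sqrt{k\log k}+O(\sqrt k)$. We then prove that this asymptotic formula
persists when the cyclic group, instead of being transitive, acts
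semiregularly with up to $k^{1/17}$ orbits. For abelian groups of fixed
rank $d$ the formula becomes $\sqrt{dk\log k}+O(\sqrt k)$. This gives
sharp bounds for integral Cayley graphs of dihedral groups and of finite
linear groups. We also show that the bound on the order of the acting
group fails when the number of orbits is unrestricted.
\end{abstract}

\section{Introduction}

A graph is \emph{integral} when its adjacency spectrum consists of
integers. Among regular graphs, these are precisely the networks on
which the continuous-time quantum walk is periodic (see~\cite{SSS} for
circulant graphs and~\cite{God} in general). It is therefore natural to
ask how large a connected integral graph can be if each vertex has only
$k$ neighbours.

Let $N(k)$ be the largest order of a connected integral circulant graph
of degree $k$. Saxena, Severini and Shparlinski~\cite{SSS} proved that
\begin{equation}\label{eq:SSS}
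N(k)\le\exp\left(c\sqrt{k\log\log(k+2)}\,\log k\right)
\end{equation}
with an absolute constant $c$. Their results on the diameter and on
state transfer have since been sharpened (see~\cite{BIS,Bas}), but we
know of no improvement of~\eqref{eq:SSS}.

The proof of~\eqref{eq:SSS} starts from So's list~\cite{So} of all
integral circulant graphs. It does not apply to \emph{polycirculant}
graphs, on which a cyclic group acts semiregularly with several orbits.
The arithmetic of the spectra of such graphs has been studied
(see~\cite{LL,LHH}). However, even for Cayley graphs of dihedral groups,
the best bound on the order that we know of is the general one of
Ahmady, Bell and Mohar~\cite{ABM}: the order of a connected integral
Cayley graph of degree $k$ divides $2(2k-1)!$.

Our results are as follows:
\begin{itemize}
\item we compute $N(k)$ for all $k\ge2$, and find that it is the largest
order of a torsion element of $\mathrm{GL}_k(\Z)$
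(Section~\ref{sec:circ}, Theorem~\ref{thm:exact});
\item we show that the largest connected integral graph of maximum
degree at most $k$, on which an abelian group of rank at most $d$ acts
semiregularly with $m\le k^{1/17}$ orbits, has
\[
\exp\left(\sqrt{dk\log k}+O(\sqrt k)\right)
\]
vertices (Section~\ref{sec:main}, Theorem~\ref{thm:main});
\item we show that, when any number of orbits is allowed, the largest
squarefree order of a semiregular automorphism is
$\exp(\sqrt{2k\log k}+O(\sqrt k))$ (Section~\ref{sec:many},
Theorem~\ref{thm:many}).
\end{itemize}

The first result is a short deduction from So's theorem. The second is
the main one, and its case $d=m=1$ is already the sharp form
of~\eqref{eq:SSS}. Having no list of the graphs to work from, we prove
that almost every prime divisor $p$ of the order of the group uses up at
least $p-1$ units of the degree. The main tool is a commutation theorem
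for symmetric matrices with integer eigenvalues
(Section~\ref{sec:cubes}, Proposition~\ref{prop:commute}).

\section{Background on Semiregular Groups}
\label{sec:background}

Graphs are finite, simple and undirected. A group of automorphisms is
\emph{semiregular} if only its identity element fixes a vertex. An
automorphism is semiregular if the group that it generates is. The
\emph{rank} of a finite abelian group $H$ is the least size of a
generating set, and $H_p$ denotes the Sylow $p$-subgroup of $H$.

The letters $p$ and $\ell$ always denote primes, $\varphi$ is the Euler
function, and $\theta(x)=\sum_{p\le x}\log p$. Implied constants may
depend on the rank bound $d$, and on nothing else.

Let an abelian group $H$, written multiplicatively, act semiregularly on
a graph $\cG$, and let $v_1,\ldots,v_m$ represent the orbits. The
\emph{voltage matrix} of $\cG$ is the $m\times m$ matrix $\bA$ over the
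group ring $\Z[H]$ with entries
\[
\bA_{ij}=\sum_{h\in H,\ v_i\sim hv_j}h .
\]
Thus $\bA_{ji}=\bA_{ij}^*$, where $*$ is the linear extension of
$h\mapsto h^{-1}$. Applying a character $\chi$ of $H$ to all entries
gives a Hermitian matrix $A_\chi$. For the trivial character we just
write $A$. The following fact is standard.

\begin{lemma}\label{lem:spec}
The spectrum of $\cG$, with multiplicities, is the union of the spectra
of the matrices $A_\chi$.
\end{lemma}

\begin{proof}
The space of complex functions on the vertices is the direct sum over
$\chi$ of the spaces $\{f\mid f(hv)=\chi(h)f(v)\}$. On such a space, in
the coordinates $f(v_1),\ldots,f(v_m)$, the adjacency operator has
matrix $A_\chi$.
\end{proof}

Given $k$, we call an $m\times m$ matrix $\bA$ over $\Z[H]$
\emph{admissible} if its entries have nonnegative coefficients,
$\bA_{ji}=\bA_{ij}^*$, and
\begin{itemize}
\item[(A1)] $A$ is irreducible, with Perron eigenvalue $\rho\le k$;
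\item[(A2)] the eigenvalues of every $A_\chi$ are integers in
$[-\rho,\rho]$;
\item[(A3)] $\rho$ is not an eigenvalue of $A_\chi$ when $\chi$ is
nontrivial.
\end{itemize}
By Lemma~\ref{lem:spec} and the Perron--Frobenius theorem, the voltage
matrix of a connected integral graph of maximum degree at most $k$ is
admissible.

Two operations preserve admissibility and leave $A$ unchanged. The first
is passing to a quotient of $H$, which merely discards some characters.
We refer to the passage to $H/H_p$ as \emph{deleting} the prime $p$.
Since the coefficients are nonnegative, the support of an entry is
mapped onto the support of its image. The second is \emph{rescaling},
that is, replacing each $\bA_{ij}$ by $c_i^{-1}\bA_{ij}c_j$, where
$c_1,\ldots,c_m\in H$.

The next lemma goes back to Bridges and Mena~\cite{BM}.

\begin{lemma}\label{lem:rational}
Let $z=\sum_h z_hh\in\Z[H]$ be such that $\chi(z)$ is rational for every
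character $\chi$. Then $z_h$ depends only on the subgroup
$\langle h\rangle$.
\end{lemma}

\begin{proof}
We have $z_h=(\#H)^{-1}\sum_\chi\chi(z)\overline{\chi(h)}$. If $a$ is
coprime to $\#H$, the Galois automorphism raising the $\#H$-th roots of
unity to the power $a$ gives $z_h=z_{h^a}$. Every generator of
$\langle h\rangle$ is of this form $h^a$.
\end{proof}

If $\bA$ is admissible, Lemma~\ref{lem:rational} applies to
$\tr(\bA^\nu)$ for each $\nu\ge1$, and to the coefficients of
$\det(tI-\bA)$. The coefficients of $\tr(\bA^\nu)$ are nonnegative
integers with sum $\tr(A^\nu)\le mk^\nu$. Hence
\begin{equation}\label{eq:mass}
\sum_C\varphi(\#C)\le mk^\nu,
\end{equation}
where $C$ runs over the distinct cyclic subgroups generated by elements
of the support of $\tr(\bA^\nu)$.

We also need an estimate of the kind familiar from Landau's function.

\begin{lemma}\label{lem:primes}
For $K\ge2$, the maximum of $\sum_p r_p\log p$ over integers
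$0\le r_p\le d$ with $\sum_p r_p(p-1)\le K$ is
$\sqrt{dK\log K}+O(\sqrt K)$.
\end{lemma}

\begin{proof}
Let $x$ be the least prime with $d\sum_{p\le x}(p-1)>K$, and put
$\eta=(\log x)/(x-1)$. The difference $\log p-\eta(p-1)$ is nonnegative
for $p\le x$ and negative for $p>x$. Therefore
\[
\sum_p r_p\log p\le\eta K+d\sum_{p\le x}\bigl(\log p-\eta(p-1)\bigr)
\le d\,\theta(x).
\]
Taking $r_p=d$ for $p<x$, and $r_p=0$ otherwise, gives the value
$d\,\theta(x)-d\log x$. By the prime number theorem, $\theta(x)$ and
$K/d$ are equal to $x$ and $x^2/(2\log x)$, respectively, up to factors
$1+O(1/\log x)$. So, for large $K$,
\[
d\,\theta(x)=\sqrt{dK\log K}
\left(1+O\left(\frac{\log\log K}{\log K}\right)\right),
\]
and the result follows.
\end{proof}

\section{Degree and Order of Circulant Graphs}
\label{sec:circ}

In this section we compute $N(k)$.

By So's theorem~\cite{So}, a circulant graph on $\Z_n$ is integral
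exactly when, for some set $F$ of divisors $f>1$ of $n$, its symbol
consists of all elements whose additive order lies in $F$. Such a graph
has degree $\sum_{f\in F}\varphi(f)$, and it is connected exactly when
$\mathrm{lcm}\,F=n$.

For a prime power $q$, write $q\,\|\,n$ if $q\mid n$ and
$\gcd(q,n/q)=1$. Put
\[
\psi(n)=\sum_{q\|n,\ q>2}\varphi(q).
\]

\begin{theorem}\label{thm:exact}
For every $k\ge2$ we have $N(k)=\max\{n\mid\psi(n)\le k\}$.
\end{theorem}

\begin{proof}
A product of integers greater than $1$ is at least their sum, so
$\psi(f)\le\varphi(f)$. If $n=\mathrm{lcm}\,F$, then each $q\,\|\,n$
satisfies $q\,\|\,f$ for some $f\in F$. Thus
$\psi(n)\le\sum_{f\in F}\varphi(f)$, which gives the upper bound.

Now let $n$ be the largest integer with $\psi(n)\le k$. Then $n\ge6$,
and $n$ is even, because doubling an odd number does not change $\psi$.
Let $2^a\,\|\,n$ and $s=k-\psi(n)$. We use the inequality $\psi(2n)>k$
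to find a set $F$ giving degree exactly $k$.

{\bf Case 1:} $a\ge2$. Here $\psi(2n)=\psi(n)+2^{a-1}$, so
$s<2^{a-1}$. Hence $s$ is a sum of distinct numbers
$\varphi(2^b)=2^{b-1}$ with $1\le b<a$. Let $F$ consist of the
corresponding numbers $2^b$ and of all $q\,\|\,n$.

{\bf Case 2:} $a=1$. Here $\psi(2n)=\psi(n)+2$, so $s\le1$. Let $F$
consist of the odd $q\,\|\,n$, with one of them replaced by $2q$, and of
the number $2$ if $s=1$.

In both cases $\mathrm{lcm}\,F=n$ and $\sum_{f\in F}\varphi(f)=k$.
\end{proof}

The group $\mathrm{GL}_k(\Z)$ has an element of order $n$ if and only if
$\psi(n)\le k$, see~\cite{KP}. So $N(k)$ is the largest order of a
torsion element of this group, a function for which Levitt and
Nicolas~\cite{LN} proved $\log N(k)\sim\sqrt{k\log k}$. Below we only
use the inequality
\begin{equation}\label{eq:lower}
\log N(k)\ge\sqrt{k\log k}-O(\sqrt k),
\end{equation}
which follows from Theorem~\ref{thm:exact} and Lemma~\ref{lem:primes}.

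The first values can be read from the sequence A005417 in~\cite{oeis}:
\[
\begin{array}{c|ccccccc}
k&2,3&4,5&6,7&8,9&10,11&12,13&14,15\\\hline
N(k)&6&12&30&60&120&210&420
\end{array}
\]
This corrects the value $42$ given for $k=8,9$ in the arXiv version
of~\cite{SSS} and in the sequence A126857. Indeed, on $\Z_{60}$ the sets
$F=\{3,4,5\}$ and $F=\{2,3,4,5\}$ give degrees $8$ and $9$.

\section{Cubes of Matrices with Integer Eigenvalues}
\label{sec:cubes}

Motzkin and Taussky~\cite{MT} proved that two Hermitian matrices commute
if the eigenvalues of their linear combinations are linear in the
coefficients. In this section we prove an arithmetic counterpart, for
Hilbert cubes of matrices. Reduction modulo small primes is a known way
of treating Hilbert cubes of integers, see~\cite{DE,HS}.

We begin with a routine character sum argument. Stronger results of this
type are in~\cite{ALM}.

\begin{lemma}\label{lem:sums}
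Let $b_1,\ldots,b_r\in\F_\ell^{\,n}$. For all but at most
$n^2\ell^2\log\ell$ indices $i$, every scalar multiple of $b_i$ has the
form $\sum_{j\in I}b_j$ with $I\subseteq\{1,\ldots,r\}$.
\end{lemma}

\begin{proof}
Put $T=n\ell^2\log\ell$. Start with $J=\{1,\ldots,r\}$, and let $U$
denote the span of the $b_j$ with $j\in J$. As long as there is a
nonzero linear form $\xi$ on $U$ with $\xi(b_j)\ne0$ for fewer than $T$
indices $j\in J$, remove these indices from $J$. Each step lowers
$\dim U$, so at most $nT$ indices are removed.

For the final $J$ and $U$, and any $b\in U$, the number of
$I\subseteq J$ with $\sum_{j\in I}b_j=b$ is
\[
\frac{2^{\#J}}{\#U}\sum_\xi\omega^{-\xi(b)}
\prod_{j\in J}\frac{1+\omega^{\xi(b_j)}}2 ,
\]
where $\omega$ is a primitive complex $\ell$-th root of unity and $\xi$
runs over the linear forms on $U$. The term with $\xi=0$ is $1$. There
are fewer than $\ell^n$ other terms, each of absolute value at most
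$\cos(\pi/\ell)^T\le\exp(-4T/\ell^2)=\ell^{-4n}$. So every $b\in U$ is a
subset sum.
\end{proof}

The next proof compares the Frobenius map with a second order expansion,
in the spirit of St\"ohr and Voloch~\cite{SV}.

\begin{lemma}\label{lem:frob}
Let $X,Y$ be $m\times m$ matrices over $\F_\ell$ such that, for every
$x\in\F_\ell$, all eigenvalues of $X+xY$ lie in $\F_\ell$. Suppose that
$X$ and $X-Y$ are diagonalizable, and let
$X=\sum_\alpha\alpha E_\alpha$ be the spectral decomposition of $X$.
Then
\[
\sum_{\alpha\ne\beta}\tr(E_\alpha YE_\beta Y)=0 .
\]
\end{lemma}

\begin{proof}
Write $Z=X+xY$. The polynomial $f(x)=\tr(Z^{\ell+1})-\tr(Z^2)$ has
degree at most $\ell+1$ and vanishes on $\F_\ell$. Hence
$f(x)=(x^\ell-x)(ax+b)$ for some $a,b\in\F_\ell$. Differentiating both
expressions, we obtain the polynomial identity
\begin{equation}\label{eq:deriv}
\tr(YZ^\ell)-2\tr(YZ)=ax^\ell-2ax-b .
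\end{equation}
At $x=0$ and at $x=-1$ we have $Z^\ell=Z$, so at these two points
\eqref{eq:deriv} reads $\tr(YZ)=ax+b$. This shows that $a=\tr(Y^2)$.
Comparing the coefficients of $x$ in~\eqref{eq:deriv} now gives
\[
0=\sum_{j=0}^{\ell-1}\tr(YX^jYX^{\ell-1-j})
=\sum_{\alpha,\beta}\tr(YE_\alpha YE_\beta)
\sum_{j=0}^{\ell-1}\alpha^j\beta^{\ell-1-j}.
\]
The inner sum is $(\alpha^\ell-\beta^\ell)/(\alpha-\beta)=1$ if
$\alpha\ne\beta$, and is $\ell\alpha^{\ell-1}=0$ if $\alpha=\beta$.
\end{proof}

\begin{proposition}\label{prop:commute}
Let $k\ge2$ and $m\le k$. Let $A,B_1,\ldots,B_r$ be symmetric
$m\times m$ integer matrices such that, for every
$I\subseteq\{1,\ldots,r\}$, all eigenvalues of $A-\sum_{i\in I}B_i$ are
integers in $[-k,k]$. Then $B_i$ commutes with $A$ for all but
$O(m^8\log^3k)$ indices $i$.
\end{proposition}

\begin{proof}
For a matrix $X$ with integer eigenvalues, let
$D(X)=\prod_{\alpha<\beta}(\beta-\alpha)$, the product being over pairs
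of distinct eigenvalues. Let $E_\alpha$ be the spectral projections of
$A$. By Lagrange interpolation, $D(A)E_\alpha$ has integer entries.

Let $\mathcal N$ be the set of $i$ with $AB_i\ne B_iA$. For
$i\in\mathcal N$ put
\[
Q_i=D(A)^2\sum_{\alpha\ne\beta}\tr(E_\alpha B_iE_\beta B_i),
\qquad R_i=D(A)\,D(A-B_i)\,Q_i .
\]
Each trace here is the sum of the squares of the entries of
$E_\alpha B_iE_\beta$. At least one of these matrices is nonzero, so
$Q_i$ is a positive integer. Moreover,
$Q_i\le D(A)^2\tr(B_i^2)\le D(A)^2m(2k)^2$. Both $D(A)$ and $D(A-B_i)$
are at most $(2k)^{m(m-1)/2}$, whence
\[
1\le R_i\le(2k)^{3m^2}.
\]

Suppose that $\ell\nmid R_i$. Then $A$ and $A-B_i$ are diagonalizable
modulo $\ell$, the $E_\alpha$ reduce to the spectral projections of $A$
modulo $\ell$, and $Q_i\not\equiv0\pmod\ell$. By Lemma~\ref{lem:frob},
for some $x\in\F_\ell$ the matrix $A+xB_i$ has an eigenvalue outside
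$\F_\ell$. By the hypothesis, $-xB_i$ is then not congruent to any
subset sum of $B_1,\ldots,B_r$. So Lemma~\ref{lem:sums}, with $n=m^2$,
shows that for every $\ell$
\begin{equation}\label{eq:perprime}
\#\{i\in\mathcal N\mid\ell\nmid R_i\}\le m^4\ell^2\log\ell .
\end{equation}

By Chebyshev's estimate, there is $L=O(m^2\log k)$ with
$\theta(L)\ge6m^2\log(2k)$. For each $i\in\mathcal N$ we then have
\[
\sum_{\ell\le L,\ \ell\nmid R_i}\log\ell\ge\theta(L)-\log R_i
\ge\theta(L)/2 .
\]
Summing over $i$ and using~\eqref{eq:perprime}, we obtain
$\#\mathcal N\le2m^4L^2\log L=O(m^8\log^3k)$.
\end{proof}

\section{Degree and Order with Several Orbits}
\label{sec:main}

In this section we prove the main theorem. We first bound the exponents
of the Sylow subgroups.

For an admissible $\bA$, let $P$ and $P_\chi$ be the characteristic
polynomials of $A$ and $A_\chi$, and put $\Delta=P'(\rho)$. Since $\rho$
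is a simple eigenvalue of $A$, the number $\Delta$ is an integer with
$1\le\Delta\le(2k)^{m-1}$.

\begin{lemma}\label{lem:exponent}
Let $\bA$ be admissible over $H$, let $p\mid\#H$, and let $q$ be the
exponent of $H_p$. Then $q\le(2k)^m$. If $p\nmid\Delta$, then $q\le2k$.
\end{lemma}

\begin{proof}
Passing to a quotient, we may assume that $H$ is cyclic of order $q$.
Let $\chi$ be a character of order $p$, so that $\ker\chi$ consists of
the non-generators of $H$. Let $z=\sum z_hh$ be a coefficient of
$\det(tI-\bA)$. By Lemma~\ref{lem:rational}, $z_h$ has the same value
$c$ at all generators $h$. Therefore
\[
\sum_hz_h-\chi(z)=c\sum_{\langle h\rangle=H}(1-\chi(h))
=c\,(\varphi(q)+q/p)=cq .
\]
Thus $P_\chi\equiv P\pmod q$, and $q$ divides
$P_\chi(\rho)=\prod_{i=1}^m(\rho-\lambda_i)$, where the $\lambda_i$ are
the eigenvalues of $A_\chi$. By (A2) and (A3), every factor is an
integer in $[1,2k]$, which gives the first bound.

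If $p\nmid\Delta$, then $\rho$ is a simple root of $P_\chi$ modulo $p$.
So exactly one factor is divisible by $p$, and this factor is divisible
by $q$.
\end{proof}

Next we show that, once a few primes are deleted, the large primes enter
the voltage matrix one at a time and only through whole subgroups.

\begin{lemma}\label{lem:structure}
Let $k\ge4$ and $m\le k$, and let $\bA$ be admissible over $H$. Suppose
that $p>2\sqrt k$ and $H_p$ is elementary abelian for every $p\mid\#H$.
Then, after deleting $O(m^3)$ primes and rescaling,
\begin{equation}\label{eq:structure}
\bA=M+\sum_CM_C\sum_{h\in C\setminus\{1\}}h ,
\end{equation}
where $C$ runs over the subgroups of prime order, and $M$ and all $M_C$
are symmetric matrices with nonnegative integer entries.
\end{lemma}

\begin{proof}
Let the \emph{weight} $w(h)$ of $h\in H$ be the number of primes
dividing its order. Then $w(g^{-1}h)$ is the Hamming distance between
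$g$ and $h$ in $\prod_pH_p$. Deleting primes does not increase weights
or distances. Since $p-1\ge\sqrt k$ for all $p\mid\#H$, we have
\begin{equation}\label{eq:weight}
\varphi(\#\langle h\rangle)\ge k^{w(h)/2}.
\end{equation}
Let $S_{ij}$ be the support of $\bA_{ij}$, so that
$S_{ji}=S_{ij}^{-1}$. We proceed in four steps.

{\bf Step 1:} each $S_{ij}$ can be given diameter at most $3$.

For $w\ge4$ we have $k^{w/2}\ge k^2w/4$. So, by~\eqref{eq:weight}
and~\eqref{eq:mass} with $\nu=2$, the orders of the elements of weight
at least $4$ in the support of $\tr(\bA^2)$ involve at most $4m$ primes
in total. Delete these primes. Since
$\tr(\bA^2)=\sum_{i,j}\bA_{ij}\bA_{ij}^*$, its support contains
$g^{-1}h$ for all $g,h\in S_{ij}$, and the claim follows.

{\bf Step 2:} each nonempty $S_{ij}$ can be placed within distance $1$
of an element $g_{ij}\in S_{ij}$.

Let $i\le j$, and choose $g,g'\in S_{ij}$ at the largest possible
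distance $\delta\le3$. Suppose that $h\in S_{ij}$ differs from $g$ in
$s$ of the coordinates in which $g$ and $g'$ agree. Then
\[
\delta+2s\le w(g^{-1}h)+w(g'^{-1}h)\le2\delta ,
\]
so $s\le1$. Delete the $\delta$ primes at which $g$ and $g'$ differ, and
let $g_{ij}$ be the image of $g$. For $i<j$ put $g_{ji}=g_{ij}^{-1}$.
At most $3m^2$ primes are deleted in this step.

{\bf Step 3:} all $g_{ij}$ can be made equal to $1$.

By (A1), the pairs $\{i,j\}$ with $S_{ij}\ne\emptyset$ contain a
spanning tree on $\{1,\ldots,m\}$. Rescale so that $g_{ij}=1$ on the
edges of this tree. Any other pair, including a loop, forms with a path
in the tree a closed walk of some length $\nu\le m$. Hence $g_{ij}$ lies
in the support of $\tr(\bA^\nu)$. By~\eqref{eq:mass}
and~\eqref{eq:weight},
\[
k^{w(g_{ij})/2}\le mk^m\le k^{m+1}.
\]
So $w(g_{ij})\le2m+2$, and deleting $O(m^3)$ primes makes all $g_{ij}$
trivial.

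We now have $\bA=\sum_{w(h)\le1}M_hh$, where the $M_h$ are matrices with
nonnegative integer entries and $M_{h^{-1}}=M_h^T$.

{\bf Step 4:} $M_h$ can be made to depend only on $\langle h\rangle$.

Let $p\ne p'$, and let $h\in H_p$ and $h'\in H_{p'}$ be nontrivial. The
coefficient of $hh'$ in $\tr(\bA^2)$ is $2\tr(M_hM_{h'})$. If
$p\nmid a$, then $h^ah'$ and $hh'$ generate the same subgroup. So
Lemma~\ref{lem:rational} gives
\[
\tr\bigl((M_h-M_{h^a})M_{h'}\bigr)=0 .
\]
Replacing $h'$ by its inverse, we see that $M_h-M_{h^a}$ is orthogonal
to every such $M_{h'}$ for the inner product $\tr(XY^T)$. In particular,
differences $M_h-M_{h^a}$ belonging to distinct primes are orthogonal to
each other. Hence at most $m^2$ primes have a nonzero difference.

Deleting these primes adds their matrices to $M_1$ and does not change
the other $M_h$. For the remaining $h$ we have $M_h=M_{h^{-1}}=M_h^T$,
and we arrive at~\eqref{eq:structure}.
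\end{proof}

Let $N_d(k,m)$ be the largest order of a connected integral graph of
maximum degree at most $k$ on which an abelian group of rank at most $d$
acts semiregularly with $m$ orbits.

\begin{theorem}\label{thm:main}
Let $d\ge1$ be fixed. As $k\to\infty$, uniformly for
$1\le m\le k^{1/17}$,
\[
\log N_d(k,m)=\sqrt{dk\log k}+O(\sqrt k).
\]
The lower bound is attained by Cayley graphs of degree exactly $k$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Write $k-m+1=k_1+\ldots+k_d$, with the $k_i$ as
equal as possible. Take the Cartesian product of $K_m$ and of connected
integral circulant graphs of degree $k_i$ and order $N(k_i)$,
$i=1,\ldots,d$. This is a connected integral Cayley graph of degree $k$,
and the product of the $d$ cyclic groups acts on it semiregularly with
$m$ orbits. Now apply~\eqref{eq:lower}.

\emph{Upper bound.} The graph has $m\#H$ vertices, so it suffices to
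bound $\#H$ when there is an admissible $m\times m$ matrix $\bA$ over
$H$.

First delete the primes dividing $\Delta$. There are $O(m\log k)$ of
them, and by Lemma~\ref{lem:exponent} each contributes at most
$dm\log(2k)$ to $\log\#H$. Every other prime contributes at most
$d\log(2k)$. Next delete the $O(\sqrt k/\log k)$ primes $p\le2\sqrt k$.
For the remaining primes $p^2>2k$, so $H_p$ is elementary abelian by
Lemma~\ref{lem:exponent}. Let $r_p\le d$ be its rank. Finally, delete
$O(m^3)$ more primes and rescale, so that~\eqref{eq:structure} holds.

For a subgroup $C$ of prime order, $\sum_{h\in C\setminus\{1\}}\chi(h)$
is $\#C-1$ if $C\subseteq\ker\chi$, and is $-1$ otherwise. Therefore
\begin{equation}\label{eq:linear}
A_\chi=A-B_\chi,\qquad
B_\chi=\sum_{C\not\subseteq\ker\chi}\#C\cdot M_C .
\end{equation}
We regard the characters of $H_p$ as characters of $H$ that are trivial
on the other Sylow subgroups. If $\chi=\prod_p\chi_p$, where $\chi_p$ is
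a character of $H_p$, then $B_\chi=\sum_pB_{\chi_p}$.

Call a remaining prime $p$ \emph{good} if $B_\chi$ commutes with $A$ for
every character $\chi$ of $H_p$, and \emph{bad} otherwise. For each bad
$p$ choose a character $\chi_p$ of $H_p$ such that $B_{\chi_p}$ does not
commute with $A$. By~\eqref{eq:linear} and (A2), the matrices $A$ and
$B_{\chi_p}$ satisfy the hypothesis of Proposition~\ref{prop:commute}.
Thus there are $O(m^8\log^3k)$ bad primes. Collecting the contributions
of the deleted and the bad primes, we find that the original group
satisfies
\begin{equation}\label{eq:reduction}
\log\#H\le\sum_{p\ \mathrm{good}}r_p\log p
+O\left(\sqrt k+m^8\log^4k\right).
\end{equation}

Let $p$ be good, and let $C=\langle h\rangle\subseteq H_p$ have order
$p$. Fourier inversion on $H_p$ gives
\[
M_C=\frac1{\#H_p}\sum_\chi\overline{\chi(h)}A_\chi ,
\]
the sum being over the characters of $H_p$. So $M_C$ commutes with $A$.
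Let $u$ be a positive Perron eigenvector of $A$. As $\rho$ is a simple
integer eigenvalue, we may take $u$ rational, and $M_Cu=\mu_Cu$ for some
rational $\mu_C\ge0$. Being an eigenvalue of an integer matrix, $\mu_C$
is an integer.

The subgroups $C\subseteq H_p$ with $\mu_C\ge1$ generate $H_p$. Indeed,
otherwise some nontrivial character $\chi$ of $H_p$ is trivial on all of
them. Then~\eqref{eq:linear} gives $A_\chi u=\rho u$, contrary to (A3).
Hence there are at least $r_p$ such subgroups.

All matrices in~\eqref{eq:structure} are nonnegative. So, coordinatewise,
\[
\rho u=Au\ge\sum_{p\ \mathrm{good}}(p-1)\sum_{C\subseteq H_p}\mu_C\,u
\ge\sum_{p\ \mathrm{good}}r_p(p-1)\,u .
\]
We conclude that
\[
\sum_{p\ \mathrm{good}}r_p(p-1)\le\rho\le k .
\]
Since $m^8\log^4k=O(\sqrt k)$, the theorem follows
from~\eqref{eq:reduction} and Lemma~\ref{lem:primes}.
\end{proof}

Notice that the upper bound uses the degree only through (A1). It
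therefore holds for graphs of spectral radius at most $k$.

\begin{corollary}\label{cor:cayley}
Suppose that a finite group $\GG$ has a connected integral Cayley graph
of degree $k$, where $k$ is large.
\begin{enumerate}
\item[i] If $\GG$ has a cyclic subgroup of index at most $k^{1/17}$,
then $\log\#\GG\le\sqrt{k\log k}+O(\sqrt k)$. This applies to dihedral
and dicyclic groups, and it is sharp for dihedral groups.
\item[ii] If $\GG\subseteq\mathrm{GL}_d(\C)$, with $d$ fixed, then
$\log\#\GG\le\sqrt{dk\log k}+O(\sqrt k)$, and this is sharp.
\end{enumerate}
\end{corollary}

\begin{proof}
A subgroup of index $m$ acts semiregularly on a Cayley graph of $\GG$,
with $m$ orbits.

\emph{Part~i}. The bound is Theorem~\ref{thm:main} with $d=1$. For
sharpness, note that the Cartesian product of $K_2$ and a circulant
graph of order $N(k-1)$ is a Cayley graph of a dihedral group.

\emph{Part~ii}. By Jordan's theorem (see~\cite{Bre}), $\GG$ has an
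abelian subgroup of index bounded in terms of $d$. This subgroup is
diagonalizable, so its rank is at most $d$, and Theorem~\ref{thm:main}
applies. The groups in the lower bound of that theorem, for $m=1$, are
groups of diagonal $d\times d$ matrices.
\end{proof}

\section{Arbitrarily Many Orbits}
\label{sec:many}

In this section we show that the bound on $\#H$ proved above needs some
restriction on $m$, even when $H$ is cyclic.

\begin{theorem}\label{thm:many}
If a connected integral graph of maximum degree at most $k$ has a
semiregular automorphism of order $n>1$, then
\begin{equation}\label{eq:2k}
\sum_{p\mid n}(p-1)<2k .
\end{equation}
The largest squarefree $n$ that occurs satisfies
$\log n=\sqrt{2k\log k}+O(\sqrt k)$, and the lower bound is attained by
vertex-transitive graphs of degree $k$.
\end{theorem}

\begin{proof}
Let $\bA$ be the voltage matrix for the cyclic group generated by the
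automorphism. For each $p\mid n$ choose a character $\chi_p$ of order
$p$. For a set $I$ of prime divisors of $n$ put
\[
\chi_I=\prod_{p\in I}\chi_p,\qquad
f_I(x)=\sum_\lambda x^{\rho-\lambda},
\]
where $\lambda$ runs over the eigenvalues of $A_{\chi_I}$, with
multiplicity. By (A2), $f_I$ is a polynomial of degree at most $2k$.

Let $p\mid n$ and $p\notin I$. The matrices belonging to $I$ and to
$I\cup\{p\}$ are congruent modulo any prime ideal above $p$ in the
$n$-th cyclotomic field. Their characteristic polynomials are therefore
congruent modulo $p$, and so are the multisets of their eigenvalues.
This means that $x^p-1$ divides $f_I-f_{I\cup\{p\}}$.

It follows that $f=\sum_I(-1)^{\#I}f_I$ is divisible by $x^p-1$ for
every $p\mid n$. By (A1) and (A3) we have $f(0)=1$, so $f$ is nonzero.
Counting its roots gives $1+\sum_{p\mid n}(p-1)\le2k$, which
is~\eqref{eq:2k}. Lemma~\ref{lem:primes} now gives the upper bound for
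squarefree $n$.

For the lower bound let $p$ be odd. Consider the graph on the subsets of
$\Z_p$ of size $(p-1)/2$, in which disjoint subsets are adjacent. This
is an odd graph: it is connected and vertex-transitive, it has degree
$(p+1)/2$, and its eigenvalues are the integers $(-1)^j((p+1)/2-j)$,
$0\le j\le(p-1)/2$, see~\cite{GR}. Translations by $\Z_p$ act on it
semiregularly.

Let $x$ be the largest prime with $\sum_{2<p\le x}(p+1)/2\le k$. Take
the Cartesian product of these graphs for $2<p\le x$, and of enough
copies of $K_2$ to make the degree $k$. The product is connected,
vertex-transitive and integral, and it has a semiregular automorphism of
order $n=\prod_{2<p\le x}p$. As in the proof of Lemma~\ref{lem:primes},
$\log n=\sqrt{2k\log k}+O(\sqrt k)$.
\end{proof}

\section{Conclusion}

We have replaced the bound~\eqref{eq:SSS} by an exact formula. We have
also shown that its sharp asymptotic form holds for polycirculant graphs
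with up to $k^{1/17}$ orbits, and extends to abelian groups of any fixed
rank.

The exponent $1/17$ has not been optimized. The graphs in
Theorem~\ref{thm:many} have $\exp(\Theta(k))$ orbits, and it would be
interesting to find the number of orbits at which the constant in the
bound for $\log\#H$ starts to grow.

We also do not know whether the upper bound of Theorem~\ref{thm:many}
holds when $n$ is not squarefree. The obstacle is that
Lemma~\ref{lem:exponent} gives no useful control of prime powers when
$m$ is large.

\end{document}
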